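\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\title[Strong uniqueness from collapsed metrics]{A strong uniqueness theorem for the Ricci flow from collapsed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove short-time existence and strong uniqueness of the Ricci flow, in every dimension, for any complete initial metric whose parallel transport around short contractible loops is close to the identity. No bound on the curvature, the volume or the injectivity radius is assumed, and uniqueness holds among all complete solutions. In particular, if such a metric has bounded curvature, then Shi's solution is the only complete one, however strongly the metric collapses at infinity.
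\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the uniqueness of the Ricci flow among all complete solutions, which B.-L. Chen \cite{Ch09} called strong uniqueness. Chen proved it for three-manifolds of bounded non-negative sectional curvature and asked whether it holds for $\mathbb{R}^n$. Huang and Peng \cite{HP26} recently answered this question. Their method is based on Perelman's entropy, and it requires the initial metric, or a covering of it, to be non-collapsed. We solve the problem for a class of initial metrics which may be simply connected, arbitrarily collapsed and of unbounded curvature at the same time.

Let us fix the setting. Manifolds are connected, without boundary, and of dimension $n\geq 2$. A \textit{complete Ricci flow} from $g_0$ is a family of metrics $g(t)$, $0\le t\le T$, such that
\begin{itemize}
\item $g$ is smooth on $M\times[0,T]$, $\partial_tg=-2\Ric$ and $g(0)=g_0$,
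\item $g(t)$ is complete for every $t\in[0,T]$.
\end{itemize}
Nothing else is required at infinity. The result of Huang and Peng reads as follows.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{HP26}}]\label{HP}
Let $(M^n,g_0)$ be complete with $\Ric\geq-K$ and injectivity radius at least $i_0>0$. There exists $\hat T=\hat T(n,K,i_0)>0$ such that, for $t\le\hat T$, every complete Ricci flow from $g_0$ satisfies $|\Rm|\le 1/t$ and any two of them coincide.
\end{theorem}

A lower bound for the injectivity radius forbids short geodesic loops. We allow them and only restrict their holonomy. For a piecewise smooth loop $\gamma$, let $\ell(\gamma)$ be its length and $\cP_\gamma$ the parallel transport around it. We consider the condition
\begin{align}\label{H}
\lVert\cP_\gamma-I\rVert\le\Lambda\,\ell(\gamma)\quad\text{for every contractible loop }\gamma,
\end{align}
where $\Lambda>0$ and $\lVert\cdot\rVert$ is the operator norm. It holds with $\Lambda=3/r$ as soon as no contractible loop of length at most $r$ turns a vector by more than $\pi/3$. To see this, run through a loop of length $\ell\le r$ repeatedly, up to $\lfloor r/\ell\rfloor$ times.

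\begin{theorem}\label{main}
There exist $c,C>0$ depending only on $n$ with the following property. Let $(M^n,g_0)$ be complete and satisfy (\ref{H}). Then
\begin{enumerate}
\item[(a)] there exists a complete Ricci flow from $g_0$ on $[0,c\Lambda^{-2}]$,
\item[(b)] it satisfies $|\Rm|\le C\Lambda t^{-1/2}$,
\item[(c)] every complete Ricci flow from $g_0$ coincides with it as long as both are defined.
\end{enumerate}
\end{theorem}

\begin{remark}\label{limits}
Theorem \ref{main} does not assume a lower bound even for the scalar curvature. It complements Theorem \ref{HP}, and we do not claim that the hypotheses of the latter imply (\ref{H}). We also do not prove strong uniqueness for every metric of bounded curvature. Such a metric may have very short contractible loops with a definite rotation angle, for instance the exceptional orbits of a collapsing circle action, and our argument does not apply to them.
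\end{remark}

Uniqueness continues to hold up to the first time at which the curvature becomes unbounded.

\begin{corollary}\label{maximal}
Let $(M,g_0)$ be complete and satisfy (\ref{H}). Let $\bar g(t)$, $0\le t<T_{\max}$, be the maximal extension of the flow in Theorem \ref{main} whose curvature is bounded on compact subintervals of $(0,T_{\max})$. Then every complete Ricci flow from $g_0$ coincides with $\bar g$ as long as both are defined. If $g_0$ has bounded curvature, then $\bar g$ is Shi's solution.
\end{corollary}

The next statement gives two concrete classes of initial metrics.

\begin{corollary}\label{examples}
The conclusions of Theorem \ref{main} and Corollary \ref{maximal} hold, for some $\Lambda$, in the following cases.
\begin{enumerate}
\item[(a)] $g_0$ is a smooth metric on $\mathbb{R}^n$ which is uniformly equivalent to the Euclidean metric and has bounded first derivatives.
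\item[(b)] Outside a compact set, $M=(1,\infty)\times Y$ and $g_0=ds^2+a(s)^2\theta^2+b(s)^2g_B$, where $Y$ is a principal circle bundle with connection form $\theta$ over a closed manifold $(B,g_B)$, and the functions $a'/a$, $b'/b$, $1/b$, $a/b^2$ are bounded.
\end{enumerate}
\end{corollary}

For the Hopf fibration with $a=e^{-s}$ and $b=1$, case (b) gives a metric on $\mathbb{R}^4$ of bounded curvature and finite volume. No covering removes its collapse, and to our knowledge strong uniqueness was not known for it.

We briefly describe the proof. There is no local version of Theorem \ref{main}(b). As Topping observed (see \cite{Lu10}), a thin flat cylinder which is capped far away is destroyed in a short time by the advancing cap. However, the periodic spin structure of the cylinder does not extend over the cap. Witten \cite{Wi82} noticed the same obstruction for the decay of the Kaluza-Klein vacuum. Using (\ref{H}) and the product structure of $M\times[0,T]$, we construct a twisted spinor bundle over the whole flow which is initially periodic along short loops, and we evolve a frame $\psi$ of it by the heat equation. The curvature tensor enters the equation of $\nabla\psi$ only through the square of a Dirac operator and the scalar curvature. This allows us to compare $\nabla\psi$ in $L^2$ with the solution of a semilinear system whose coefficients are bounded on any complete Ricci flow. The Dirac square in question is the one used by Wang \cite{Wa91} and Dai, Wang and Wei \cite{DWW05} for the stability of metrics with parallel spinors. See \cite{BO23} for another spinorial energy along the Ricci flow.

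We end with some earlier work. Existence and uniqueness are due to Hamilton \cite{Ha82} on closed manifolds, and to Shi \cite{Sh89} and Chen and Zhu \cite{CZ06} in the class of complete flows of bounded curvature. Kotschwar \cite{Ko14} introduced an energy method for uniqueness, and Lee \cite{Le25} proved uniqueness among flows with $|\Rm|\le\alpha/t$. Cheng and Zhang \cite{CZ25} treated Euclidean initial data under a completeness assumption on Perelman's $\mathcal{L}$-geodesics. On surfaces, Topping \cite{To15} proved strong uniqueness for all initial metrics, and this was recently extended to K\"ahler-Ricci flows in \cite{KRF26}. Existence results for unbounded curvature include \cite{Si02,GT11,CW15,Ho16}.

\medskip
\textbf{Organization.} Section 2 studies the heat equation on an arbitrary complete Ricci flow and ends with a vanishing lemma for energy densities. In Section 3, we convert (\ref{H}) into a family of vector fields, construct the spinors, and prove the curvature estimate in Lemma \ref{key}. Theorem \ref{main} and its corollaries are then deduced from this estimate.

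\section{Heat Operator on a Complete Ricci Flow}
In this section, $g(t)$, $0\le t\le T$, is any complete Ricci flow, and constants may depend on it. We write $\Box=\partial_t-\Delta$, $R$ for the scalar curvature and $R_\pm=\max\{\pm R,0\}$. Recall that $\partial_tdV=-R\,dV$ and $\Box R=2|\Ric|^2$. Indices refer to a $g(t)$-orthonormal frame $e_1,\dots,e_n$, and repeated indices are summed. We fix $o\in M$ and put $d(x,t)=\operatorname{dist}_{g(t)}(o,x)$.

\begin{lemma}\label{distance}
There exist $C_0>0$ and a continuous proper function $\hat d\geq3$ on $M\times[0,T]$ such that $d\le\hat d\le d+3$, the function $\hat d(\cdot,t)$ is $1$-Lipschitz for $g(t)$, and $\Box\hat d>-C_0$ in the barrier sense. That is, at each point $\hat d$ is touched from above by a smooth function $\tilde d$ with $|\nabla\tilde d|\le1$ and $\Box\tilde d>-C_0$ at that point.
\end{lemma}
\begin{proof}
If $t_j\to t$, then $g(t_j)\to g(t)$ uniformly on the compact set $\{d(\cdot,t)\le A\}$. Hence $\min\{d(\cdot,t_j),A\}\to\min\{d(\cdot,t),A\}$ uniformly on $M$ for every $A$, and so $d$ is continuous and proper. In particular $\Ric$ is bounded on $\{d\le1\}$. By \cite[Lemma 8.3(a)]{Pe02}, this implies $\Box d\geq-C$ on $\{d>1\}$ in the barrier sense. We take $\hat d=\vartheta(d)$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta=3$ on $[0,2]$ and $\vartheta(s)=s$ for $s\geq4$.
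\end{proof}

The following maximum principle comes from Chen's localization argument \cite{Ch09}; see also \cite[Proposition 2.2]{HP26}.

\begin{lemma}\label{MP}
Let $w$ be continuous on $M\times[s,T]$ and smooth for $t>s$.
\begin{enumerate}
\item[(a)] If $\beta>0$ and $\Box w\le-\beta w^2$ on $\{w>0\}$, then $w\le\sup_Mw_+(\cdot,s)$ and $w\le1/(\beta(t-s))$.
\item[(b)] If $w$ is bounded and $\Box w\le0$, then $w\le\sup_Mw(\cdot,s)$. If in addition $w\le\hat d$ at time $s$, then $w\le\hat d+C_0T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assume first that $w(\cdot,s)\le0$. Let $\chi$ be a smooth non-increasing function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\eta=\chi((\hat d+C_0t)/L)^2$. At a positive maximum of $\eta w$ we may replace $\hat d$ by its barrier. There $\Box\eta\le CL^{-2}$ and $|\nabla\eta|^2\le CL^{-2}\eta$, so that
\begin{align*}
0\le\Box(\eta w)=\eta\Box w+w\Box\eta+2w|\nabla\eta|^2/\eta\le-\beta\eta w^2+CL^{-2}w.
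\end{align*}
Thus $\eta w\le C\beta^{-1}L^{-2}$, and $L\to\infty$ gives $w\le0$. We apply this case to $w-\sup_M w_+(\cdot,s)$ when the supremum is finite, and to $\tilde w=(t-s)w-1/\beta$. The latter satisfies $\Box\tilde w\le-\beta w\tilde w\le-\beta\tilde w^2/T$ on $\{\tilde w>0\}$. This proves (a).

The first claim of (b) follows by applying (a) to $e^{-t}(w-\sup_M w(\cdot,s))$. For the second, $w-\hat d-C_0(t-s)$ attains its maximum, and by Lemma \ref{distance} this can only happen at $t=s$.
\end{proof}

Let $S$ be a vector bundle over $M\times[0,T]$ with a metric connection. We write $D_t$ and $\nabla$ for its time and space parts, and $\Omega_{ti}$, $\Omega_{ij}$ for its curvature. On $TM$ we use Uhlenbeck's connection $D_tX=\partial_tX-\Ric(X)$, together with the Levi-Civita connection of $g(t)$. A smooth section $\psi$ is called \textit{caloric} if $D_t\psi=\Delta\psi$. In this case
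\begin{align}\label{norm}
\Box|\psi|^2=-2|\nabla\psi|^2.
\end{align}
Every bounded smooth section given at time $s$ has a bounded caloric extension to $M\times[s,T]$. Indeed, one solves Dirichlet problems on an exhaustion and passes to the limit using (\ref{norm}) and local Schauder estimates. By Lemma \ref{MP}(b), the extension is unique and its supremum norm does not increase. For a bounded continuous function $f$, we denote by $H_{t,s}f$ the bounded solution of the heat equation with value $f$ at time $s$. It is given by the minimal heat kernel.

\begin{lemma}\label{commutator}
If $\psi$ is caloric and $\Psi=\nabla\psi$, then
\begin{align}\label{comm}
(D_t\Psi-\Delta\Psi)_i=2\Omega_{ij}\Psi_j+(\Omega_{ti}-\nabla_j\Omega_{ji})\psi.
\end{align}
For the bundle $TM$, we have $\Omega_{ti}=\nabla_j\Omega_{ji}$.
\end{lemma}
\begin{proof}
Commuting derivatives, we get
\begin{align*}
(D_t\Psi)_i&=\nabla_i\Delta\psi+\Omega_{ti}\psi+\Ric_{ij}\Psi_j,\\
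(\Delta\Psi)_i&=\nabla_i\Delta\psi+2\Omega_{ji}\Psi_j+(\nabla_j\Omega_{ji})\psi+\Ric_{ij}\Psi_j,
\end{align*}
which gives (\ref{comm}). On $TM$, the variation formula for the Christoffel symbols yields
\begin{align*}
\langle\Omega_{ti}e_k,e_l\rangle=\nabla_l\Ric_{ik}-\nabla_k\Ric_{il}.
\end{align*}
By the contracted second Bianchi identity, this equals $\langle(\nabla_j\Omega_{ji})e_k,e_l\rangle$.
\end{proof}

In particular, the gradient of a caloric function is caloric.

\begin{lemma}\label{gradient}
For a bounded continuous $f$, we have $|\nabla H_{t,s}f|\le4(t-s)^{-1/2}\sup|f|$. If $f$ is also smooth, then $|\nabla H_{t,s}f|\le\sup|\nabla f|_{g(s)}$.
\end{lemma}
\begin{proof}
Assume that $|f|\le1$, and let $u=H_{t,s}f$ and $w=(8+u^2)|\nabla u|^2$. By (\ref{norm}),
\begin{align*}
\Box w\le-2|\nabla u|^4-16|\nabla^2u|^2+8|\nabla u|^2|\nabla^2u|\le-|\nabla u|^4\le-w^2/81.
\end{align*}
Lemma \ref{MP}(a), applied from times $s'\downarrow s$, gives the first estimate. If $f$ is smooth with bounded gradient, it also shows that $|\nabla u|$ is bounded. Then Lemma \ref{MP}(b) applies to $|\nabla u|^2$.
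\end{proof}

The next estimate is a variant of one by Bamler and Zhang \cite{BZ17}. A similar quantity for vector fields is used in \cite{HP26}.

\begin{lemma}\label{divergence}
Let $X$ be a caloric vector field on $M\times[s,T]$ with $|X|\le\lambda$. Then
\begin{align*}
\dv X-R\le\lambda^2+\min\Big\{\frac{2n}{t-s},\ \sup_M(\dv X-R)_+(\cdot,s)\Big\}.
\end{align*}
In particular, $R\geq-2n/t$.
\end{lemma}
\begin{proof}
The trace of (\ref{comm}) gives $\Box\dv X=2\langle\Ric,\nabla X\rangle$. Hence the function $Q=\dv X-R+|X|^2-\lambda^2$ satisfies
\begin{align*}
\Box Q=2\langle\Ric,\nabla X\rangle-2|\Ric|^2-2|\nabla X|^2\le-|\Ric|^2-|\nabla X|^2\le-\frac{(\dv X-R)^2}{2n}.
\end{align*}
Since $Q\le\dv X-R$, we can apply Lemma \ref{MP}(a). The last claim is the case $X=0$.
\end{proof}

Lemma \ref{distance} gives no control of $\partial_t\hat d$ by itself. We now construct an exhaustion function whose time derivative is controlled by the scalar curvature.

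\begin{lemma}\label{exhaustion}
There exists a locally Lipschitz function $\rho$ on $M\times[0,T]$ such that $\rho\geq\hat d-C$ and
\begin{align*}
|\nabla\rho|\le1,\qquad\partial_t\rho\geq-2\sqrt{R_+}\qquad\text{almost everywhere.}
\end{align*}
\end{lemma}
\begin{proof}
For a piecewise smooth curve $\gamma:[s,T]\to M$, put
\begin{align*}
\mathcal{A}(\gamma)=\hat d(\gamma(T),T)+\int_s^T\Big(|\dot\gamma|_{g(t)}+2\sqrt{R_+(\gamma(t),t)}\Big)dt,
\end{align*}
and let $\rho(x,s)$ be the infimum of $\mathcal{A}(\gamma)$ over all curves with $\gamma(s)=x$.

We first prove the lower bound. By smoothing $(\hat d(x,s)-\operatorname{dist}_{g(s)}(x,\cdot))_+$, we find $f\in C_c^\infty(M)$ with $|\nabla f|_{g(s)}\le1$, $f\le\hat d(\cdot,s)$ and $f(x)\geq\hat d(x,s)-1$. Let $u=H_{t,s}f$. Then $|\nabla u|\le1$ by Lemma \ref{gradient} and $u\le\hat d+C_0T$ by Lemma \ref{MP}(b). Applying Lemma \ref{divergence} to $X=\pm\lambda\nabla u$ and optimizing in $\lambda$, we get
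\begin{align*}
|\partial_tu|=|\Delta u|\le2\sqrt{R_+}+2\sqrt{2n/(t-s)}.
\end{align*}
The last term is integrable in $t$. Therefore, for every $\gamma$ with $\gamma(s)=x$, integration along $\gamma$ gives
\begin{align*}
\hat d(x,s)-1\le u(x,s)\le\mathcal{A}(\gamma)+C_0T+4\sqrt{2nT}.
\end{align*}
Thus $\rho\geq\hat d-C$.

A curve may begin by running through a given path in an arbitrarily short time. Hence $\rho(\cdot,s)$ is $1$-Lipschitz for $g(s)$. It may also begin by resting at $x$, so that
\begin{align*}
\rho(x,s)\le\rho(x,s+h)+\int_s^{s+h}2\sqrt{R_+(x,t)}\,dt.
\end{align*}
Finally, let $x$ vary in a compact set, and let $\gamma(s)=x$ and $\mathcal{A}(\gamma)\le\rho(x,s)+1$. Since $\hat d(\gamma(t),t)\le\rho(\gamma(t),t)+C\le\mathcal{A}(\gamma)+C$, the curve stays in a fixed compact set. Hence the $g(s+h)$-length of $\gamma|_{[s,s+h]}$ is at most $(1+Ch)\int_s^{s+h}|\dot\gamma|_{g(t)}dt$. This gives $\rho(x,s+h)\le(1+Ch)\rho(x,s)$, so $\rho$ is locally Lipschitz.
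\end{proof}

We close the section with the vanishing lemma.

\begin{lemma}\label{vanishing}
Let $\cE\geq0$ be a $C^1$ function, $q\geq0$ a locally bounded measurable function and $Y$ a locally Lipschitz vector field on $M\times[0,T]$. Assume that, for some $K>0$,
\begin{enumerate}
\item[(a)] $\partial_t\cE-R\cE\le\dv Y-q-\frac14R_+\cE+Kt^{-1}\cE$ and $|Y|^2\le4q\cE$ almost everywhere,
\item[(b)] for every $p$, $t^{-p}\cE\to0$ locally uniformly as $t\to0$,
\item[(c)] $\int_0^T\int_M\cE\exp(-K\hat d)\,dVdt<\infty$.
\end{enumerate}
Then $\cE\equiv0$.
\end{lemma}
\begin{proof}
Let $\eta\geq0$ be a smooth non-increasing function which vanishes for large arguments. We evaluate $\eta$ and $\eta'$ at $\rho$. By (a) and Lemma \ref{exhaustion},
\begin{align*}
-\langle Y,\nabla\eta^2\rangle\le q\eta^2+4\cE\eta'^2,\qquad\partial_t\eta^2\le4\eta|\eta'|\sqrt{R_+}\le\tfrac14R_+\eta^2+16\eta'^2.
\end{align*}
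Since $\rho$ is proper, we may integrate by parts. For almost every $t$, we get
\begin{align*}
\frac{d}{dt}\int_M\cE\eta^2dV\le\frac Kt\int_M\cE\eta^2dV+20\int_M\cE\eta'^2dV.
\end{align*}
We multiply by $t^{1-p}$, integrate over $(0,T)$ and use (b). This gives
\begin{align}\label{Hardy}
(p-K-1)\iint t^{-p}\cE\eta^2\,dVdt\le20\iint t^{1-p}\cE\eta'^2\,dVdt.
\end{align}
Put $I_p(L)=\iint_{\{\rho\le L\}}t^{-p}\cE\,dVdt$. It is finite by (b), and $I_0(L)\le Ce^{KL}$ by (c). Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,L]$ and to $0$ on $[L+1,\infty)$, with $|\chi'|\le2$.

We first take $p=K+2$ and $\eta=\chi^p$, where we may assume that $K$ is an integer. If $J$ denotes the left-hand side of (\ref{Hardy}), then H\"older's inequality gives $J\le80p^2J^{1-1/p}I_0(L+1)^{1/p}$. Hence $I_p(L)\le Ce^{KL}$. Next, (\ref{Hardy}) with exponent $p+j$ and $\eta=\chi$ gives $jI_{p+j}(L)\le80I_{p+j-1}(L+1)$ for $j\geq1$. Therefore
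\begin{align*}
I_p(L)\le T^jI_{p+j}(L)\le\frac{(80T)^j}{j!}I_p(L+j)\le C\frac{(80T)^j}{j!}e^{K(L+j)}.
\end{align*}
Letting $j\to\infty$, we obtain $I_p(L)=0$ for all $L$.
\end{proof}

\section{A Strong Uniqueness Theorem}
We now turn to Theorem \ref{main}. From here on, $c$ and $C$ denote positive constants which depend only on $n$. Until the end of the proof of Lemma \ref{key}, $(M,g_0)$ is complete and satisfies
\begin{align}\label{H1}
\lVert\cP_\gamma-I\rVert\le\ell(\gamma)\quad\text{for every loop }\gamma.
\end{align}

\subsection{Frames with bounded derivative}
In this subsection everything refers to $g_0$. A \textit{$K$-frame} is a smooth orthonormal frame whose connection form $A$ satisfies $|A|\le K$.

\begin{lemma}\label{covering}
If $B(x,r)$ has a $K$-frame and $Kr\le c$, then $B(x,r)$ is covered by $C$ sets of diameter less than $r/10$.
\end{lemma}
\begin{proof}
For a smooth $u:[0,1]\to\mathbb{R}^n$ with $|u|<r$, let $\gamma_u$ be the curve from $x$ with $\dot\gamma_u=u_ie_i$. It stays in $B(x,r)$, and every point of the ball is the endpoint of such a curve. Given $u$ and $u'$, let $j_ie_i$ be the variation field of the family $\gamma_{(1-s)u+su'}$. Then $j(0)=0$ and $|\partial_tj-(u'-u)|\le CKr|j|$. Thus $|j|\le Cr$, and
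\begin{align*}
\operatorname{dist}(\gamma_u(1),\gamma_{u'}(1))\le\Big|\int_0^1(u'-u)\,dt\Big|+CKr^2.
\end{align*}
It remains to divide the Euclidean ball of radius $r$ into $C$ sets of diameter at most $r/20$, and to sort the endpoints according to the value of $\int_0^1u\,dt$.
\end{proof}

\begin{lemma}\label{frames}
There exist $K,r_0>0$ depending only on $n$ such that every ball of radius $r_0$ has a $K$-frame.
\end{lemma}
\begin{proof}
Let $K\geq1$ and $r\le cK^{-2}$. Assume that all balls of radius $r$ with center in $B=B(x,2r)$ have $K$-frames. We claim that $B$ has a $C$-frame, where $C$ is independent of $K$.

We first patch the given frames. Let $\{y_\alpha\}$ be a maximal $r/4$-separated subset of $B$. Take smooth cutoff functions which equal $1$ on $B(y_\alpha,r/4)$, are supported in $B(y_\alpha,r/2)$ and have gradient at most $5/r$. By Lemma \ref{covering}, at most $C$ of them are non-zero at any point of $B$. So they yield a partition of unity $\chi_\alpha$ on $B$ with $\sum|\nabla\chi_\alpha|\le C/r$. Let $e^\alpha$ be a $K$-frame on $B(y_\alpha,r)$. After multiplication by a constant orthogonal matrix, $e^\alpha(y_\alpha)$ is the parallel transport of a fixed frame at $x$ along a minimal geodesic. Then (\ref{H1}) gives $|e^\alpha-e^\beta|\le CKr$ wherever both are defined. Hence $\sum\chi_\alpha e^\alpha$ is almost orthonormal and its covariant derivative is at most $CK$. By the Gram-Schmidt process, we obtain an orthonormal frame $e$ on $B$ with $|A|\le CK$.

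Next we improve this frame. For a loop $\gamma$ in $B$, the matrix of $\cP_\gamma$ is $I-\oint_\gamma A+O(K^2\ell(\gamma)^2)$. If $\ell(\gamma)\le6r$, then (\ref{H1}) gives $|\oint_\gamma A|\le C\ell(\gamma)$. A longer loop can be cut into arcs of length between $r$ and $2r$, whose ends we join to $x$ by minimal geodesics. Therefore $|\oint_\gamma A|\le C_1\ell(\gamma)$ for all loops in $B$, with $C_1=C_1(n)$. For $i<j$, put
\begin{align*}
f_{ij}(y)=\inf\Big\{\int_\gamma A_{ij}+C_1\ell(\gamma)~:~\gamma\text{ joins $x$ to $y$ in }B\Big\}.
\end{align*}
This function is locally Lipschitz, with $|f_{ij}|\le CKr$ and $|df_{ij}-A_{ij}|\le C_1$. After mollifying, we get a smooth skew-symmetric matrix $f$ with $|f|\le CKr$ and $|df-A|\le C$. The connection form of $e\exp(-f)$ is $A-df+O(K^2r)$, which proves the claim.

Now we choose $K\geq1$ at least as large as the constant in the claim, and $r_0=cK^{-2}$. Given $x$, for large $j$ all balls of radius $2^{-j}r_0$ with center in the compact set $\overline B(x,2r_0)$ have $1$-frames, obtained by radial parallel transport. Applying the claim $j$ times, we get a $K$-frame on $B(x,r_0)$.
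\end{proof}

\begin{lemma}\label{fields}
There exist $N=N(n)$ and smooth vector fields $X_1,\dots,X_N$ such that
\begin{align}\label{tight}
\sum_{a=1}^N\langle X_a,\xi\rangle^2=|\xi|^2\ \text{ for all }\xi\in TM,\qquad|\nabla X_a|\le C.
\end{align}
Moreover, $\vol B(o,D)$ grows at most exponentially in $D$.
\end{lemma}
\begin{proof}
Let $\{y_\alpha\}$ be a maximal $r_0/10$-separated subset of $M$. By Lemma \ref{covering}, it can be divided into a fixed number $C$ of classes, each of which is $r_0$-separated. Choose smooth functions $\chi_\alpha$ supported in $B(y_\alpha,r_0/2)$ with $\sum\chi_\alpha^2=1$ and $|\nabla\chi_\alpha|\le C$, and $K$-frames $e^\alpha$ on $B(y_\alpha,r_0)$. For each class and each $i\le n$, take the sum of $\chi_\alpha e_i^\alpha$ over the class. These vector fields satisfy (\ref{tight}).

If $\gamma$ is a unit speed geodesic, then the flow of the time-dependent field $\sum_a\langle X_a(\gamma(s)),\dot\gamma(s)\rangle X_a$ moves $\gamma(0)$ along $\gamma$. Hence there exists $r=r(n)\le r_0$ such that any two points at distance at most $2r$ are related by a $2$-bi-Lipschitz diffeomorphism of $M$. By Lemma \ref{covering}, $B(y,r)$ is covered by $C$ balls of radius $r/2$ with centers in $B(y,r)$. These two facts give $\vol B(y,r)\le C\vol B(y',r)$ whenever $\operatorname{dist}(y,y')\le r$. The second fact also shows by induction that $B(o,jr/2)$ is covered by $C^j$ balls of radius $r/2$. The volume bound follows.
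\end{proof}

\subsection{Spinors along the flow}
Let $g(t)$, $0\le t\le T$, be any complete Ricci flow from $g_0$, where $T\le c\le1$.

By (\ref{tight}), the map $\xi\mapsto(\langle X_a,\xi\rangle)_a$ embeds $(TM,g_0)$ isometrically into $M\times\mathbb{R}^N$. Let $\Pi_0=I-(\langle X_a,X_b\rangle)_{a,b}$ be the projection onto the orthogonal complement, and put $G=H_{t,0}\Pi_0$. This function takes values in the space $\Sym_N$ of symmetric matrices, and $|\nabla G|\le C$ by Lemma \ref{gradient}. Since $\Box(G-G^2)=2\nabla_kG\nabla_kG$, Lemma \ref{MP}(b) gives $|G-G^2|\le Ct$. So for small $c$, no eigenvalue of $G$ lies in $[1/4,3/4]$. The spectral projection $\Pi$ for the eigenvalues greater than $1/2$ is then a smooth function of $G$ with bounded derivatives. Its image $E$ is a bundle over $M\times[0,T]$, with connection $\Pi\circ d$ and curvature
\begin{align}\label{F}
F(\xi,\eta)=\Pi[\partial_\xi\Pi,\partial_\eta\Pi]\Pi.
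\end{align}

We give $TM\oplus E$ the direct sum connection. At $t=0$ this bundle is identified with $M\times\mathbb{R}^N$, and by (\ref{tight}) the spatial connection form is bounded by $C$. We extend the identification to $M\times[0,T]$ by parallel transport along the lines $\{x\}\times[0,T]$. This is the step which would fail if a cap could enter the manifold from infinity.

Let $\Sigma$ be a Hermitian spinor module for $\mathbb{R}^N$, of dimension $m\geq2$, with the convention $\xi\cdot\xi\cdot=-|\xi|^2$. The connection form of $TM\oplus E$ lifts to a metric connection on the trivial bundle $S$ with fiber $\Sigma$, for which Clifford multiplication is parallel. Its curvature is the sum $\Omega^M+\Omega^E$ of the lifts of the curvatures of $TM$ and $E$. By \cite[Chapter II, \S4 and \S8]{LM89},
\begin{align}\label{spin}
\Omega^M_{ij}=\tfrac14\langle\Rm(e_i,e_j)e_k,e_l\rangle e_ke_l,\qquad\tfrac12e_ie_j\Omega^M_{ij}=\tfrac14R,
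\end{align}
where $\Rm(e_i,e_j)=[\nabla_i,\nabla_j]$.

Let $\psi$ be the bounded caloric section of $\mathcal{S}=\operatorname{Hom}(\Sigma,S)$ with $\psi(\cdot,0)=I$. We use real inner products, and put
\begin{align*}
\Psi=\nabla\psi,\qquad v=m-|\psi|^2.
\end{align*}
Then $|\Psi|\le C$ at $t=0$. Applying Lemma \ref{MP}(b) to $|\psi z|^2$ for $z\in\Sigma$, we get $\lVert\psi\rVert\le1$. Hence
\begin{align}\label{v}
0\le v\le m,\qquad\Box v=2|\Psi|^2,\qquad\lVert\psi^{-1}\rVert\le\sqrt2\ \text{ on }\{v\le1/2\}.
\end{align}

We treat $\Psi$ and $\nabla G$ together, as the section $Z=(\Psi,\nabla G)$ of
\begin{align*}
\mathcal{V}=(T^*M\otimes\mathcal{S})\oplus(T^*M\otimes\Sym_N).
\end{align*}
Let $\mathsf{p}$ be the projection onto the first summand. Let $\sigma_k$ act by Clifford multiplication with $e_k$ on the factor $\mathcal{S}$ of the first summand, and by $e_k\otimes$ on the second summand. Then $\sigma_k^*\sigma_l+\sigma_l^*\sigma_k=2\delta_{kl}$. We put $\sD=\sigma_k\nabla_k$ and $\sD^*=-\sigma_k^*\nabla_k$. Thus $\sD Z=(\mathcal{D}\Psi,\nabla^2G)$, where $\mathcal{D}=e_k\nabla_k$ is the Dirac operator of $T^*M\otimes\mathcal{S}$, and $\sD^*\sD=\mathcal{D}^2\oplus(-\Delta)$.

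A bundle map over $M\times[0,T]$ is called \textit{admissible} if it is smooth and its norm is at most $C$. No bound on its derivatives is required. The symbol $*$ denotes multilinear expressions with admissible coefficients.

\begin{lemma}\label{equations}
There exist admissible maps $\mathsf{a},\mathsf{b},\mathsf{a}',\mathsf{b}'$ such that
\begin{align}
D_tZ+\sD^*\sD Z-\tfrac14R\,\mathsf{p}Z&=\mathsf{a}\sD Z+\mathsf{b}Z,\label{eqZ}\\
D_t\psi+\tfrac14R\psi&=\mathsf{a}'\sD Z+\mathsf{b}'Z.\label{eqpsi}
\end{align}
\end{lemma}
\begin{proof}
The second component of (\ref{eqZ}) holds because $\nabla G$ is caloric. For the first, Lemma \ref{commutator} gives
\begin{align*}
(D_t\Psi-\Delta\Psi)_i=2\Omega^M_{ij}\Psi_j+2\Omega^E_{ij}\Psi_j+(\Omega^E_{ti}-\nabla_j\Omega^E_{ji})\psi.
\end{align*}
On the other hand, $\mathcal{D}^2=-\Delta+\frac12e_ke_l[\nabla_k,\nabla_l]$. By (\ref{spin}) and the pair symmetry of $\Rm$, the curvature of the factor $T^*M$ contributes
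\begin{align*}
\tfrac12\langle\Rm(e_k,e_l)e_j,e_i\rangle e_ke_l\Psi_j=-2\Omega^M_{ij}\Psi_j
\end{align*}
to the $i$-th component. Therefore
\begin{align*}
(\mathcal{D}^2\Psi)_i=-(\Delta\Psi)_i+\tfrac14R\Psi_i-2\Omega^M_{ij}\Psi_j+\tfrac12e_ke_l\Omega^E_{kl}\Psi_i.
\end{align*}
When we add the two equations, the terms with $\Omega^M$ cancel. Recall that $\psi$ and $\nabla G$ are bounded and $\partial_tG=\Delta G$. By (\ref{F}), $\Omega^E_{ij}$ has the form $\nabla G*\nabla G$, while $\Omega^E_{ti}$ and $\nabla_j\Omega^E_{ji}$ have the form $\nabla^2G*\nabla G+\nabla G*\nabla G*\nabla G$. This proves (\ref{eqZ}). Finally,
\begin{align*}
e_i(\mathcal{D}\Psi)_i=e_ie_k\nabla_k\nabla_i\psi=-\Delta\psi-\tfrac14R\psi-\tfrac12e_ke_i\Omega^E_{ki}\psi,
\end{align*}
which gives (\ref{eqpsi}).
\end{proof}

We also need a rough bound for the growth of $\Psi$.

\begin{lemma}\label{growth}
For large $k$, we have $\int_0^T\int_M(1+|\Psi|^2)\exp(-2k\hat d)\,dVdt<\infty$.
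\end{lemma}
\begin{proof}
At $t=0$, consider the bounded vector field $X=\sum_a(\nabla_{X_a}X_a-(\dv X_a)X_a)$. By (\ref{tight}),
\begin{align*}
\dv X=R+\sum_a\big(\operatorname{tr}(\nabla X_a\circ\nabla X_a)-(\dv X_a)^2\big)\le R+C.
\end{align*}
Hence by Lemma \ref{divergence}, the caloric extension of $X$ satisfies $|X|\le C$ and $R\geq\dv X-C$ on $M\times[0,T]$.

Let $u\geq0$ solve the heat equation on a smooth relatively compact domain, with zero boundary values and smooth compactly supported initial value. Put $w=32m+|\psi|^2$, so that $|\nabla w|\le2\sqrt m|\Psi|$. Then
\begin{align*}
\frac d{dt}\int wu^2dV=\int\big(-2|\Psi|^2u^2-2w|\nabla u|^2-4u\langle\nabla u,\nabla w\rangle-Rwu^2\big)dV.
\end{align*}
The third term of the integrand is at most $\frac12|\Psi|^2u^2+w|\nabla u|^2$. For the last one,
\begin{align*}
-\int Rwu^2dV&\le\int\big(\langle X,\nabla(wu^2)\rangle+Cwu^2\big)dV\\
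&\le\int\big(\tfrac12|\Psi|^2u^2+w|\nabla u|^2+Cwu^2\big)dV.
\end{align*}
By Gronwall's inequality, $\iint(1+|\Psi|^2)u^2dVdt\le C\int u(\cdot,0)^2dV_{g_0}$. By exhaustion and monotone convergence, this inequality also holds for $u=H_{t,0}f$, where $f$ is smooth and $1\le f\exp(k\hat d(\cdot,0))\le2$. For large $k$, its right-hand side is finite by Lemma \ref{fields}. Finally, $-k^{-1}\log(u+\varepsilon)$ is a bounded subsolution which is at most $\hat d$ at $t=0$. Lemma \ref{MP}(b) and $\varepsilon\to0$ give $u\geq\exp(-k\hat d-kC_0T)$.
\end{proof}

\subsection{Main result}
The following estimate is the heart of the paper. Where $\psi$ is invertible, the components of $Z$ with respect to $\psi$ satisfy a semilinear heat equation. We solve this equation on all of $M$, without knowing that $\psi$ is invertible, and then show that its solution represents $Z$.

\begin{lemma}\label{key}
Let $(M,g_0)$ be complete and satisfy (\ref{H1}). Every complete Ricci flow from $g_0$ on $[0,T]$ with $T\le c$ satisfies $|\Rm|\le Ct^{-1/2}$. Moreover, for each $g(t)$ we have $\lVert\cP_\gamma-I\rVert\le C\ell(\gamma)$ for all loops $\gamma$.
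\end{lemma}
\begin{proof}
\textit{Step 1. Components with respect to $\psi$.} For $a\in\End\Sigma$, let $\alpha_a$ be the $1$-form $\xi\mapsto\langle\xi\cdot\psi,\psi a\rangle$. If $\psi$ is invertible and $a=\psi^{-1}\eta\cdot\psi$, then $\alpha_a=|\psi|^2\langle\eta,\cdot\rangle$, so every $1$-form arises in this way. Fix a smooth function $\mu$ on $\mathbb{R}$ with $\mu(s)=1/s$ for $s\geq1$. Consider the fixed Euclidean space
\begin{align*}
\mathcal{W}=(\End\Sigma\otimes_{\mathbb{R}}\End\Sigma)\oplus(\End\Sigma\otimes_{\mathbb{R}}\Sym_N)
\end{align*}
and the linear map $\sL=\sL(\psi):\mathcal{W}\to\mathcal{V}$ given by
\begin{align*}
\sL(a\otimes b,\,a'\otimes b')=\big(\mu(|\psi|^2)^2\,\alpha_a\otimes\psi b,\ \mu(|\psi|^2)\,\alpha_{a'}\otimes b'\big).
\end{align*}
It is built from $\psi$ by parallel operations. So if $\sL'$ denotes the derivative with respect to $\psi$, then $\nabla_k\sL=\sL'[\Psi_k]$ and $D_t\sL=\sL'[D_t\psi]$. The maps $\sL,\sL',\sL''$ are admissible, since $\lVert\psi\rVert\le1$.

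By (\ref{v}), $\sL$ is surjective on $\{v\le1/2\}$, with $\lVert(\sL\sL^*)^{-1}\rVert\le C$. Multiplying $\sL^*(\sL\sL^*)^{-1}$ by a cutoff function of $v$, we get an admissible map $\sL^\dagger$. Also, on $\{|\psi|>1\}$ the two components of $\sL$ are homogeneous in $\psi$ of degrees $-1$ and $0$. With $\mathsf{M}=\sL'[\psi]+\mathsf{p}\sL$, we thus have
\begin{align}\label{good}
\sL\sL^\dagger=I\quad\text{and}\quad\mathsf{M}=0\qquad\text{on }\{v\le1/4\}.
\end{align}

\textit{Step 2. The equation for the difference.} For $\phi\in\mathcal{W}$ and $Z'=(\Psi',\beta')\in\mathcal{V}$, put $\mathsf{B}(\phi,Z')=\sigma_k\sL'[\Psi'_k]\phi$. Given any smooth function $\phi:M\times[0,T]\to\mathcal{W}$, we define
\begin{align*}
\Xi=Z-\sL\phi,\qquad\Upsilon=\sigma_k\sL\nabla_k\phi+\mathsf{B}(\phi,\sL\phi),\qquad W=\sD Z-\Upsilon.
\end{align*}
Since $\sD(\sL\phi)=\sigma_k\sL\nabla_k\phi+\mathsf{B}(\phi,Z)$, we have
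\begin{align}\label{W}
W=\sD\Xi+\mathsf{B}(\phi,\Xi).
\end{align}
The coefficients of $\Upsilon$ are smooth functions of $\psi$ alone, so differentiating them only produces a factor $\Psi$. Using the symmetry of $\nabla^2\phi$, we get
\begin{align*}
\sD^*\Upsilon=-\sL\Delta\phi+\nabla\phi*Z+\phi*\phi*Z+\phi*\nabla\phi.
\end{align*}
By (\ref{eqpsi}),
\begin{align*}
D_t(\sL\phi)-\tfrac14R\,\mathsf{p}\sL\phi=\sL\partial_t\phi-\tfrac14R\,\mathsf{M}\phi+\phi*\sD Z+\phi*Z.
\end{align*}
We subtract these two identities from (\ref{eqZ}), and substitute $Z=\sL\phi+\Xi$ and $\sD Z=\Upsilon+W$ on the right-hand side. The result is
\begin{equation}\label{eqXi}
\begin{aligned}
D_t\Xi+\sD^*W-\tfrac14R\,\mathsf{p}\Xi&=-\sL\Box\phi+\mathsf{N}(\phi,\nabla\phi)+\tfrac14R\,\mathsf{M}\phi\\
&\quad+\mathsf{K}_0(\phi,\nabla\phi)\Xi+\mathsf{K}_1(\phi)W.
\end{aligned}
\end{equation}
Here $\mathsf{N}$, $\mathsf{K}_0$ and $\mathsf{K}_1$ are polynomials of degree at most three, which are at most linear in $\nabla\phi$. Their coefficients are admissible and do not depend on the choice of $\phi$.

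\textit{Step 3. The choice of $\phi$.} We solve
\begin{align}\label{eqphi}
\Box\phi=\sL^\dagger\mathsf{N}(\phi,\nabla\phi),\qquad\phi(\cdot,0)=\phi_0:=(\sL^\dagger Z)(\cdot,0).
\end{align}
Note that $|\phi_0|\le C$. Consider the Banach space of continuous functions $\phi$ whose spatial gradient is continuous for $t>0$, with finite norm $\lVert\phi\rVert_*=\sup(|\phi|+\sqrt t|\nabla\phi|)$. By Lemma \ref{gradient}, $\lVert H_{t,0}\phi_0\rVert_*\le C$. The same lemma shows that if $f$ is continuous for $t>0$ and $|f|\le t^{-1/2}$, then $\mathcal{I}f=\int_0^tH_{t,s}f(\cdot,s)\,ds$ satisfies
\begin{align}\label{Duhamel}
|\mathcal{I}f|\le C\sqrt t,\qquad|\nabla\mathcal{I}f|\le C\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le C.
\end{align}
On the closed unit ball centered at $H_{t,0}\phi_0$, we have $|\mathsf{N}(\phi,\nabla\phi)|\le Ct^{-1/2}$ and
\begin{align*}
|\mathsf{N}(\phi,\nabla\phi)-\mathsf{N}(\phi',\nabla\phi')|\le Ct^{-1/2}\lVert\phi-\phi'\rVert_*.
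\end{align*}
Hence for $T\le c$, the map $\phi\mapsto H_{t,0}\phi_0+\mathcal{I}(\sL^\dagger\mathsf{N}(\phi,\nabla\phi))$ is a contraction of this ball. Its fixed point solves (\ref{eqphi}) in the sense of distributions, and
\begin{align}\label{phibound}
|\phi|\le C,\qquad|\nabla\phi|\le Ct^{-1/2}.
\end{align}
Since $H_{t,0}\phi_0$ is smooth up to $t=0$, (\ref{Duhamel}) shows that $\nabla\phi$ is locally bounded on $M\times[0,T]$. Local $L^p$ and Schauder estimates then imply that $\phi$ is smooth on $M\times[0,T]$.

\textit{Step 4. The energy inequality.} Choose $C_1=C_1(n)$ with $4|\sL\phi|^2<C_1$, and decrease $c$ so that $C_1T\le1/8$. Put $y=(v-C_1t)_+$. By (\ref{v}), $\Box(v-C_1t)\le4|\Xi|^2$, and therefore
\begin{align}\label{eqy}
\partial_ty^2\le\dv(2y\nabla y)-2|\nabla y|^2+8m|\Xi|^2
\end{align}
almost everywhere. On $\{v>1/4\}$ we have $y\geq1/8$. So (\ref{good}), (\ref{eqphi}) and (\ref{phibound}) give
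\begin{align*}
|{-\sL\Box\phi}+\mathsf{N}|=|(I-\sL\sL^\dagger)\mathsf{N}|\le Ct^{-1/2}y,\qquad|\mathsf{M}\phi|\le C_2y,
\end{align*}
with $C_2=C_2(n)\geq1$. Let $Y_1=2\langle W,\sigma_k\Xi\rangle e_k$. Then $|Y_1|\le2|W||\Xi|$, and by (\ref{W}),
\begin{align*}
-2\langle\sD^*W,\Xi\rangle=\dv Y_1-2|W|^2+2\langle W,\mathsf{B}(\phi,\Xi)\rangle.
\end{align*}
Taking the inner product of (\ref{eqXi}) with $2\Xi$, we obtain
\begin{align}\label{eqnorm}
\partial_t|\Xi|^2\le\dv Y_1-|W|^2+\tfrac12R_+|\Xi|^2+\tfrac12C_2|R|\,y|\Xi|+Ct^{-1/2}(|\Xi|^2+y^2).
\end{align}
We now set
\begin{align*}
\cE=|\Xi|^2+C_2^2y^2,\qquad q=|W|^2+2C_2^2|\nabla y|^2,\qquad Y=Y_1+2C_2^2y\nabla y.
\end{align*}
Then $|Y|^2\le4q\cE$ and $C_2y|\Xi|\le\cE/2$. By (\ref{eqy}) and (\ref{eqnorm}),
\begin{align*}
\partial_t\cE-R\cE\le\dv Y-q+\big(\tfrac12R_++\tfrac14|R|-R+Ct^{-1/2}\big)\cE.
\end{align*}
The scalar curvature terms add up to $-\frac14R_++\frac54R_-$, and $R_-\le2n/t$ by Lemma \ref{divergence}. Thus assumption (a) of Lemma \ref{vanishing} holds for all large $K$.

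To check (b), note that $v<1/4$ near $M\times\{0\}$. There, by (\ref{good}), (\ref{W}) and (\ref{eqphi}), equation (\ref{eqXi}) expresses $D_t\Xi$ as a linear spatial differential operator with smooth coefficients applied to $\Xi$. Since $\Xi(\cdot,0)=0$, all time derivatives of $\Xi$ vanish at $t=0$. Also, at $t=0$ we have $v=0$ and $\partial_tv=2|\Psi|^2<C_1$, so $y=0$ near $M\times\{0\}$. Hence (b) holds. Finally, $\cE\le C(1+|\Psi|^2)$, so (c) follows from Lemma \ref{growth}. We conclude that $\cE\equiv0$.

\textit{Step 5. Conclusion.} We have shown that $v\le C_1t\le1/8$ and $Z=\sL\phi$. By (\ref{v}) and (\ref{phibound}),
\begin{align*}
\lVert\psi^{-1}\rVert\le\sqrt2,\qquad|\Psi|\le C,\qquad|\nabla\Psi|\le Ct^{-1/2}.
\end{align*}
Since $(\Omega^M_{ij}+\Omega^E_{ij})\psi=\nabla_i\Psi_j-\nabla_j\Psi_i$ and $|\Omega^E_{ij}|\le C$, it follows from (\ref{spin}) that $|\Rm|\le Ct^{-1/2}$. If $\hat\cP$ is the parallel transport of $S$ around a loop $\gamma$ at time $t$, then $|\hat\cP\psi-\psi|\le C\ell(\gamma)$, and so $\lVert\hat\cP-I\rVert\le C\ell(\gamma)$. The last claim follows from the identity $(\cP_\gamma\xi)\cdot=\hat\cP\,\xi\cdot\hat\cP^{-1}$.
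\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By scaling, we may assume that $\Lambda=1$. Suppose first that $M$ is simply connected, so that (\ref{H1}) holds. By Lemma \ref{key}, every complete Ricci flow from $g_0$ satisfies $|\Rm|\le Ct^{-1/2}$ for $t\le c$. Lee \cite[Theorem 1.1]{Le25} proved that two complete Ricci flows on a non-compact manifold coincide if they have the same initial metric and both satisfy $|\Rm|\le\alpha/t$ for some $\alpha$. For compact $M$, uniqueness is due to Hamilton \cite{Ha82}. So it only remains to prove (a).

We use conformal completions, as in \cite{Ho16}. Choose $h_j\in C_c^\infty(M)$ with $0\le h_j\le1$, $|\nabla h_j|\le1$ and $h_j=1$ on $B(o,j)$. On the component $M_j$ of $\{h_j>0\}$ containing $o$, the metric $g_j=h_j^{-2}g_0$ is complete. Its curvature is at most $C(h_j^2|\Rm_{g_0}|+h_j|\nabla^2h_j|+|\nabla h_j|^2)$, which is bounded. If $\xi$ is $g_j$-parallel along $\gamma$, then $\xi'=\xi/h_j$ has constant $g_0$-length, and with respect to $g_0$ we have $|\nabla_{\dot\gamma}\xi'|\le2h_j^{-1}|\dot\gamma||\xi'|$. Since $g_0\le g_j$, it follows that $g_j$ satisfies $\lVert\cP_\gamma-I\rVert\le3\ell(\gamma)$ for all loops in $M_j$.

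By \cite{Sh89}, $g_j$ starts a complete Ricci flow $g_j(t)$, which continues as long as its curvature stays bounded. By Lemma \ref{key} and scaling, it exists on $[0,c]$ after decreasing $c$, and $|\Rm|\le Ct^{-1/2}$. In particular, $C^{-1}g_j\le g_j(t)\le Cg_j$. Chen's local estimate \cite[Theorem 3.1]{Ch09} states that if the balls $B_{g(t)}(x,r)$ are relatively compact, and on them $|\Rm|\le r^{-2}$ at $t=0$ and $|\Rm|\le\alpha/t$ for $t>0$, then $|\Rm|(x,t)\le C(n,\alpha)r^{-2}$. So the curvature of $g_j(t)$ is bounded on compact subsets of $M\times[0,c]$, uniformly for large $j$. The same holds for all its derivatives, by Shi's local estimates with initial data \cite[Theorem 14.16]{CC08}. Hence a subsequence converges smoothly to a Ricci flow $g(t)$ from $g_0$. It is complete because $g(t)\geq C^{-1}g_0$.

For general $M$, the universal cover satisfies (\ref{H1}), and complete Ricci flows lift to it. By uniqueness, the flow on the cover is invariant under deck transformations, so it descends to $M$.
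\end{proof}

For the corollaries, we note that (\ref{H}) is only a condition on short loops, because $\lVert\cP_\gamma-I\rVert\le2$. By Gronwall's inequality it therefore persists, with another constant, when the metric is replaced by a uniformly equivalent one whose Levi-Civita connection differs by a bounded tensor.

\begin{proof}[Proof of Corollary \ref{maximal}]
The maximal extension $\bar g$ exists by \cite{Sh89,CZ06}. By Lemma \ref{key} on the universal cover, $\bar g(t)$ satisfies (\ref{H}) with some constant for all small $t$. On compact subintervals of $(0,T_{\max})$, both $\Rm$ and $\nabla\Rm$ are bounded \cite{Sh89}, so the metrics are uniformly equivalent and their connections differ by bounded tensors. Hence every $\bar g(t)$ satisfies (\ref{H}) with some constant.

Let $g$ be another complete Ricci flow from $g_0$. In the common interval of definition, the set of times up to which $g=\bar g$ is closed. It is also open, by Theorem \ref{main} applied at such a time. This proves the first claim. The second follows by taking for $g$ the solution of Shi.
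\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In case (a), (\ref{H}) follows by comparison with the Euclidean metric. In case (b), cover $B$ by finitely many open sets $U$ with orthonormal frames which are smooth on $\overline U$, and let $\bar e_i$ be their horizontal lifts. If $\xi$ generates the circle action, then $\partial_s$, $a^{-1}\xi$, $b^{-1}\bar e_i$ is an orthonormal frame over $(1,\infty)\times U$. Its Lie brackets are bounded by assumption, so its connection form is bounded by the Koszul formula. Since $b$ is bounded below, every sufficiently short loop lies either over one of the sets $(1,\infty)\times U$ or in one of finitely many coordinate balls covering a compact part of $M$. Thus (\ref{H}) holds, and we apply Theorem \ref{main} and Corollary \ref{maximal}.
\end{proof}

\end{document}
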